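\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Res}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ov}{\overline}
\newcommand{\LambertW}{\mathop{\mathrm{LambertW}}\nolimits}
\newcommand{\sech}{\mathop{\mathrm{sech}}\nolimits}
\newcommand{\sign}{\mathop{\mathrm{sign}}\nolimits}

\title[Diverging KdV-B shocks in an arbitrary medium]
{Diverging spherical/cylindrical KdV-B shocks in an arbitrary medium:
global asymptotics, universal phase, stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spherical and cylindrical KdV--Burgers equations with a
constant boundary value. For all positive coefficients of dissipation
$\eps$ and dispersion $\lambda$, and for rapidly decreasing $L^2$ data
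of any size, we prove that the solution forms a single shock of velocity
$V$ and width $O(t^\eta)$, for every $\eta>0$. Outside this front it is
given by an explicit profile with $L^2$ error $O(t^{-3/2})$. The
equal-area position of the front is $Vt+s_*+o(1)$, where $s_*$ is
explicit and independent of the data. For $\lambda V/\eps^2\le3.9$, the
range in which the flat front is known to be globally stable, we also
prove convergence inside the front. In this range any two solutions
approach each other in $L^2$ without a shift, at the sharp rate
$t^{-1/2}$ for cylindrical waves and at the rate $t^{\eta-1}$ for
spherical ones. Superposition rules follow.
\end{abstract}

\maketitle

\section*{Introduction}

We consider the KdV--Burgers (KdV-B) equation with geometric spreading,
\begin{equation}\label{eq}
\Res[u]:=u_t+2uu_x+\frac ntu-\eps u_{xx}-\lambda u_{xxx}=0,
\qquad x>0,\quad t>t_0>0,
\end{equation}
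where $\eps,\lambda>0$ and $n\ge0$. Flat, cylindrical and spherical
waves have $n=0$, $\frac12$ and $1$. A diverging shock is generated by
the boundary conditions
\begin{equation}\label{bc}
u(0,t)=H>0,\qquad u_x(0,t)=0 .
\end{equation}
With this sign of dispersion two conditions at $x=0$ are needed, see
\cite{Hol,ER}. The initial datum is any function such that
$(1+x)^ju(x,t_0)\in L^2(0,\infty)$ for all $j$. It may be large,
discontinuous and of either sign.

The closest work is Samokhin's paper \cite{S}, see also \cite{S2}. There
the shock is approximated by a self-similar profile glued to a flat
travelling wave. The derivation is formal, the position of the front is
adjusted numerically, and only the first condition in \eqref{bc} is
stated. Stability and superposition rules are then deduced from the
decay of the \emph{momentum} $\int w^2dx$ of a perturbation $w$. That
argument treats $w$ as a solution of \eqref{eq}. However, the difference
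$w=\tilde u-u$ of two solutions satisfies
\[
\frac12\frac d{dt}\int w^2dx
=-\int\Bigl(\eps w_x^2+\frac ntw^2\Bigr)dx-\int u_xw^2dx .
\]
The last term is absent from \cite{S}, and it is positive where $u$
decreases. So the stability of these shocks has remained unproved.

More is known for the flat equation on the whole line. In \cite{BS} a
front of height $V$ is shown to exist, and to be monotonic exactly when
$\nu:=\lambda V/\eps^2\le\frac14$. In \cite{Pego} monotonic fronts are
proved stable under small perturbations. In \cite{BBHY} stability under
large perturbations, up to a time-dependent shift, is proved for
$\nu\le\frac14$ and, with computer assistance, for
$0.2533\le\nu\le3.9$. Analytic proofs are given in \cite{CEKS} for
$\frac14<\nu<\frac12$ and in \cite{CES} for $\frac14<\nu<\frac52$; decay
rates are obtained in \cite{SS,CES}. These large-data results rest on an
$L^2$ contraction which, according to the computations in \cite{BBHY},
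is lost near $\nu=4.1$.

Our main result, Theorem~\ref{T1}, has no restriction on $\nu$ and does
not use this contraction. Its proof weights the momentum with the
exponential of the primitive of the perturbation. This produces a
dissipative term $w^4$, which allows us to avoid both the maximum
principle and any information on the shape of the front. The algebra
behind this term is the div--curl identity used by De Lellis, Otto and
Westdickenberg \cite{DOW} for the inviscid Burgers equation; see
\cite{LO} for a quantitative version. We combine it with weights that
grow away from the shock, as in \cite{KM}. Theorem~\ref{T2} describes
the interior of the front. It uses the moving shift of \cite{KV,BBHY}
and an inequality proved in \cite{BBHY,CES}.

Section~\ref{waves} constructs the asymptotic profile and states the
theorems.

Section~\ref{stab} proves them.

Section~\ref{super} derives the rules of superposition.

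Section~\ref{disc} sums up and says what remains open.

Unless limits are shown, integrals are taken in $x$ over $(0,\infty)$,
and $\|\cdot\|$ is the $L^2$ norm. Positive constants $C,c$ may depend
on the parameters, the solution and the chosen exponents, but not on
time.

\section{Shock wave profiles}\label{waves}

\subsection{The flat front}

The flat travelling shock $F(x-Vt)$ of height $V>0$ solves
\begin{equation}\label{front}
\lambda F''+\eps F'=F^2-VF,\qquad F(-\infty)=V,\quad F(+\infty)=0 .
\end{equation}
It exists and is unique up to translation \cite{BS}. Both rest points
are hyperbolic, so $F$ and its derivatives approach their limits
exponentially. We fix the translation by
$\int_{\mathbb R}(F(z)-V\one_{z<0})\,dz=0$.

Theorem~\ref{T2} needs the following property: there are $\delta,M>0$
such that for all $w\in H^1(\mathbb R)$
\begin{equation}\label{S}\tag{S}
\int_{\mathbb R}(\eps w_z^2+F'w^2)\,dz
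+M\Bigl(\int_{\mathbb R}F'w\,dz\Bigr)^2
\ge\delta\int_{\mathbb R}w_z^2\,dz .
\end{equation}
It is known for all $\nu\le3.9$. Indeed, \cite[Section 2]{BBHY} proves
\eqref{S} when $-(\eps-\delta)\partial_z^2+F'$ has exactly one negative
eigenvalue for small $\delta>0$, and the same paper verifies this for
$\nu\le\frac14$ and for $0.2533\le\nu\le3.9$. For
$\frac14<\nu<\frac52$, Lemma~2.1 of \cite{CES} identifies the left side
of \eqref{S} with $-\frac12\frac d{dt}\|w\|^2$, where $w$ is any $H^1$
perturbation of a suitably shifted flat front. Theorem~1.1 there,
differentiated at the initial time, gives \eqref{S} with
$\delta=\eps/101$.

\subsection{The profile behind the front}

Put $\xi=x/t$ and let $U(\xi)$ solve
\begin{equation}\label{U}
(2U-\xi)U'+nU=0,\qquad U(0)=H .
\end{equation}
As long as $U\ge\xi$ we have $-n\le U'\le0$. Hence there is a first
point $V>0$ with $U(V)=V$, and $U$ is smooth, with $2U>\xi$, on some
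interval $[0,V_1]$, $V_1>V$. By scaling, $V/H$ depends only on $n$. In
particular we recover the profiles of \cite{S}:
\begin{align*}
n=\tfrac12:&\quad U=\tfrac H2\bigl(1+\sqrt{1-\xi/H}\bigr),
&V&=\tfrac34H;\\
n=1:&\quad U=H\exp\LambertW\bigl(-\tfrac{\xi}{2H}\bigr),
&V&=H/\sqrt e .
\end{align*}
From now on $z=x-Vt$. The inviscid shock and its primitive are
\[
u^\circ=U(x/t)\one_{z<0},\qquad
h^\circ=-\int_x^\infty u^\circ=\frac{t\,(\xi U-U^2)}{n+1}\one_{z<0}.
\]
The last formula follows from \eqref{U}. For $z<0$ it gives
$h^\circ_t+U^2+nh^\circ/t=0$.

We need the next term and a boundary layer. (Formal matched expansions
of this kind are classical for nonplanar Burgers equations \cite{CS}.)
Let $\kappa$ and $k$ be the positive roots of
\[
\lambda\kappa^2+\eps\kappa=2H,\qquad \lambda k^2-\eps k=2H .
\]
They satisfy $H/\kappa=H/k+\eps/2$. Define $Z(\xi)$ by
\begin{equation}\label{Z}
(2U-\xi)Z'+nZ=\eps U',\qquad Z(0)=-H/\kappa ,
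\end{equation}
and let $U_1=Z'$. Then $U'(0)=-n/2$ and $U_1(0)=n/(2k)$. Extend $U,U_1$
from $[0,V_1]$ to smooth compactly supported functions on $[0,\infty)$,
and put
\[
P=U(\xi)+\frac1t\Bigl(U_1(\xi)-\frac n{2k}e^{-kx}\Bigr)
-\frac{U_1'(0)}{t^2}\,xe^{-kx}.
\]
This function satisfies \eqref{bc} exactly. In $\Res[U+U_1/t]$ the terms
of orders $t^{-1}$ and $t^{-2}$ vanish, by \eqref{U} and by the
derivative of \eqref{Z}. Also $e^{-kx}$ is annihilated by
$2H\partial_x-\eps\partial_x^2-\lambda\partial_x^3$. Therefore
\begin{equation}\label{P1}
|\Res[P]|\le Ct^{-3}+Ct^{-2}e^{-kx/2}\qquad(0\le x\le V_1t).
\end{equation}
For all $x\ge0$,
\begin{equation}\label{P2}
|P-V|\le C\frac{1+|z|}t,\qquad
|P-U|+|P_x|+|P_{xx}|+|\Res[P]|\le\frac Ct .
\end{equation}
We shall attach a front to $P$ by multiplication. For any $\Xi(x,t)$,
\begin{multline}\label{prod}
\Res[P\Xi]=\Xi\Res[P]
+P(\Xi_t+2P\Xi\Xi_x-\eps\Xi_{xx}-\lambda\Xi_{xxx})\\
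+2PP_x(\Xi^2-\Xi)-2\eps P_x\Xi_x-3\lambda(P_x\Xi_x)_x .
\end{multline}

Finally, put $s_*=-Z(V)/V$. Since $(Z/U)'=-\eps n(2U-\xi)^{-2}$,
\begin{equation}\label{sstar}
s_*=\frac{\eps+\sqrt{\eps^2+8\lambda H}}{4H}
+\eps n\int_0^V\frac{d\xi}{(2U-\xi)^2}.
\end{equation}
The last term equals $\frac\eps H(\log\frac32-\frac16)$ for cylindrical
waves and $\frac\eps{2H}\int_0^{1/2}\frac{e^\tau}{1-\tau}d\tau$ for
spherical ones.

\subsection{Asymptotics of an arbitrary solution}

\begin{theorem}\label{T1}
Let $n\ge0$ and $\eps,\lambda,H>0$ be arbitrary, and let $u$ solve
\eqref{eq}, \eqref{bc}. There is a number $\mu=\mu(u)$, equal to zero if
$n\ge1$, such that for every $\eta\in(0,1)$, as $t\to\infty$,
\begin{align}
\|u-u^\circ\|^2&=O(t^\eta),\label{Ta}\\
\int_{|z|\ge t^\eta}(u-P\one_{z<0})^2dx&=O(t^{-3}),\label{Tb}\\
\frac1V\int_{|z|\le t^\eta}(u-u^\circ)\,dx
&=s_*+\mu t^{-n}+O(t^{\eta-1}).\label{Tc}
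\end{align}
\end{theorem}

The left side of \eqref{Tc} is the displacement of the front from
$x=Vt$, measured by the equal-area rule. For $n>0$ its limit depends
neither on the initial datum nor on $t_0$.

\begin{theorem}\label{T2}
Suppose in addition that \eqref{S} holds, as it does for
$\lambda V/\eps^2\le3.9$. Then for every $\eta>0$
\begin{equation}\label{Td}
\Bigl\|u-\frac PV\,F(x-Vt-s_*-\mu t^{-n})\Bigr\|=O(t^{\eta-1}).
\end{equation}
If $\tilde u$ is another solution with the same $H$, then
\begin{align*}
t^n\|u-\tilde u\|&\to|\mu(u)-\mu(\tilde u)|\,\|F'\|_{L^2(\mathbb R)}
&&(0<n<1),\\
\|u-\tilde u\|&=O(t^{\eta-1})&&(n\ge1).
\end{align*}
For $0<n<1$ the number $\mu$ is not the same for all solutions, so the
rate $t^{-n}$ is sharp.
\end{theorem}

\section{Stability of diverging shocks}\label{stab}

\subsection{Balance of momentum and mass}

Let $v$ be a reference function which satisfies \eqref{bc}, is $C^1$ in
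$t$, and is smooth and rapidly decreasing in $x$. Put
\[
w=u-v,\qquad R=\Res[v],\qquad W=-\int_x^\infty w,\qquad
r=\int_x^\infty R .
\]
Then $w=w_x=0$ at $x=0$, and
\begin{align}
w_t+(2vw+w^2)_x+\tfrac ntw&=\eps w_{xx}+\lambda w_{xxx}-R,\label{w}\\
W_t+2vw+w^2+\tfrac ntW&=\eps w_x+\lambda w_{xx}+r.\label{W}
\end{align}
Multiply \eqref{w} by $\Psi w$, where $\Psi(x,t)$ is a weight, and
integrate by parts. All boundary terms vanish, and we get
\begin{multline}\label{mom}
\frac d{dt}\int\Psi\frac{w^2}2+\eps\int\Psi w_x^2
=\int\Bigl[\frac{\Psi_t+2v\Psi_x}2\,w^2+\frac23\Psi_xw^3
-\Psi\Bigl(v_x+\frac nt\Bigr)w^2\\
-\Psi Rw+\frac32\lambda\Psi_xw_x^2
+(\lambda\Psi_{xx}-\eps\Psi_x)ww_x\Bigr].
\end{multline}

The flux of the mass $\int u$ through $x=0$ contains the unknown
quantity $u_{xx}(0,t)$. We therefore use
$m(t)=\int(1-e^{-\kappa x})u$. With $y=u-H$, integration by parts and
\eqref{bc} give
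\[
m'+\frac ntm=H^2+\kappa\int e^{-\kappa x}
\bigl[(2H-\eps\kappa-\lambda\kappa^2)y+y^2\bigr].
\]
By the choice of $\kappa$, this is
\begin{equation}\label{mass}
\frac d{dt}\Bigl[t^n\Bigl(m-\frac{H^2t}{n+1}\Bigr)\Bigr]
=\kappa t^n\int e^{-\kappa x}(u-H)^2\ge0 .
\end{equation}

\begin{lemma}\label{L1}
Problem \eqref{eq}, \eqref{bc} has a unique global mild solution
$u\in C_tL^2_x\cap L^2_{t,\rm loc}H^1_x$. It satisfies
\begin{equation}\label{crude}
\|u(t)\|^2+\int_{t_0}^t\|u_x\|^2dt\le Ct ,
\end{equation}
and every moment $\int x^ju^2$ grows at most polynomially in $t$.
\end{lemma}

\begin{proof}
Take $v=v(x)$ nonincreasing, equal to $H$ near $0$ and to $0$ for
$x\ge\eps/(4H)$. The operator
$\mathcal A=\eps\partial_x^2+\lambda\partial_x^3$, with domain
$\{f\in H^3:f(0)=f'(0)=0\}$, satisfies $(\mathcal Af,f)=-\eps\|f'\|^2$.
The equation $\lambda s^3+\eps s^2=1$ has one positive root and two
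roots with negative real part, so $1-\mathcal A$ is onto. Thus
$\mathcal A$ generates a contraction semigroup.

Let $X=C_tL^2\cap L^2_tH^1_0$ on a time interval of length $\tau\le1$.
By the energy identity, the $X$ norm of the solution of
$f_t=\mathcal Af+g$ is bounded by a constant times the $L^2$ norm of
its datum plus $\|g\|_{L^1L^2}$. From
$\|f\|_\infty^2\le2\|f\|\|f_x\|$ we get
$\|(f_1f_2)_x\|_{L^1L^2}\le C\tau^{1/4}\|f_1\|_X\|f_2\|_X$. The
contraction principle now solves \eqref{w} uniquely, with continuous
dependence, for a time depending only on the $L^2$ norm of the datum.
For data in the domain of $\mathcal A$ the same estimates apply to
$w_t$, and then $w\in C_tH^3$.

For such regular solutions use \eqref{mom} with $\Psi=1$. Since
$w(x)^2\le x\|w_x\|^2$, its right side is at most
$\frac\eps4\|w_x\|^2+C\|w_x\|$. This gives \eqref{crude} and global
existence. Next take $\Psi=(x_0+x)^j(1+\sigma x)^{-j}$, with $j\ge1$,
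$x_0$ large and $0<\sigma<1/x_0$. Uniformly in $\sigma$,
\[
\frac d{dt}\int\Psi w^2+\frac\eps2\int\Psi w_x^2
\le C(1+\|w\|_\infty)\int(x_0+x)^{j-1}w^2+C .
\]
Letting $\sigma\to0$ bounds the moments by induction on $j$. General
data $w(t_0)$ are approximated by data in $C_c^\infty(0,\infty)$.
\end{proof}

By interpolation these approximations converge in $X$ with any
polynomial weight. This justifies \eqref{mom}, \eqref{mass} and the
identities below, in time-integrated form, for all our solutions.

\subsection{Momentum weighted by the mass}\label{setup}

Theorem~\ref{T1} will be proved by repeatedly lowering the exponent in
the statement
\begin{equation}\label{Hg}\tag{$A_\gamma$}
\|u-u^\circ\|^2=O(t^\gamma).
\end{equation}
It holds for $\gamma=1$ by \eqref{crude}. In
Lemmas~\ref{L2}--\ref{L4} we assume \eqref{Hg} for some
$\gamma\in(0,1]$, and $\beta$ is any number in $(2\gamma/3,\gamma)$.

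We work on $T\le t\le2T$ with $T$ large. For a fixed $N\ge1$ put
\[
L=T^\beta(T/t)^n,\qquad K=N^3T^\beta,\qquad \ell=T^{-\beta/2},\qquad
\ov f(x)=\frac1\ell\int_x^{x+\ell}f .
\]
Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $(-\infty,-1]$,
$\chi=0$ on $[1,\infty)$, $\chi(-\frac12)=\frac34$ and
$\chi(\frac12)=\frac14$. Take
\[
v=P\Xi,\qquad \Xi=\chi(z/K).
\]
By \eqref{P2} and \eqref{prod},
\[
R=\Xi\Res[P]+\bigl[V^2(\Xi^2-\Xi)-\eps V\Xi_x-\lambda V\Xi_{xx}\bigr]_x
+O(T^{-1})\one_{|z|\le K}.
\]
Using \eqref{P1} we obtain, with constants independent of $N$,
\begin{align}
|R|&\le CK^{-1}\one_{|z|\le K}
+C(T^{-3}+T^{-2}e^{-kx/2})\one_{z\le K},\label{R}\\
\ov r&=V^2\Xi(1-\Xi)+O(K^{-1})\one_{|z|\le2K}+O(K/T),\label{r}\\
\sup_{[x,x+\ell]}|v_x|&\le Cg,\qquad
g:=T^{-1}+K^{-1}\one_{|z|\le2K}.\label{g}
\end{align}
Let $a(x,t)>0$ be smooth and, with its derivatives, of at most
polynomial growth in $x$. Define
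\begin{gather*}
\Psi=a\,e^{-\ov W/L},\qquad b=\frac{a_x}a,\qquad
\Gamma=\frac{a_t}a+2vb-\frac{\ov r}L,\\
E=\frac12\int\Psi w^2,\qquad D=\int\Psi w_x^2,\qquad Q=\int\Psi w^4 .
\end{gather*}

\begin{lemma}\label{L2}
If $|b|\le1/L$ and $T\ge T_0(N)$, then
\begin{equation}\label{key}
E'+\frac\eps2D+\frac Q{12L}\le
\int\Psi\Bigl[\frac\Gamma2+C(g+Lb^2+b_x^2)\Bigr]w^2+\int\Psi|Rw|,
\end{equation}
where $C$ does not depend on $N$ or $a$.
\end{lemma}

\begin{proof}
Since $1/L$ is proportional to $t^n$, equation \eqref{W} gives
\begin{equation}\label{Psi}
\begin{gathered}
\frac{\Psi_t}\Psi=\frac{a_t}a+\frac1L\bigl(2\ov{vw}+\ov{w^2}
-\eps\ov w_x-\lambda\ov w_{xx}-\ov r\bigr),\\
\frac{\Psi_x}\Psi=b-\frac{\ov w}L,\qquad
\frac{\Psi_{xx}}\Psi=\Bigl(\frac{\Psi_x}\Psi\Bigr)^2+b_x-\frac{\ov w_x}L .
\end{gathered}
\end{equation}
Put $A^2=\sup_x\ov{w^2}$. By \eqref{Hg},
$A^2\le CT^\gamma/\ell=o(L^2)$ as $T\to\infty$; this is where
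$\beta>2\gamma/3$ is used. Hence $\Psi_x/\Psi=o(1)$ uniformly, and
$\Psi$ changes by a bounded factor on unit intervals. Fubini's theorem
then gives
\[
\int\Psi\,\ov{w_x^2}\le CD,\qquad
G:=\int\Psi w^2\,\ov{w_x^2}\le CA^2D=o(L^2)D .
\]
Let $\omega=\ell\,(\ov{w_x^2})^{1/2}$. Then $|w(y)-w(x)|\le\omega(x)$
for $y\in[x,x+\ell]$, and $\int\Psi w^2\omega^2=\ell^2G=o(L)D$. In
particular,
\[
B:=\int\Psi\Bigl(\frac{\Psi_x}\Psi\Bigr)^2w^2
\le2\int\Psi b^2w^2+o(1)\Bigl(D+\frac QL\Bigr).
\]

Insert \eqref{Psi} in \eqref{mom}. Since
$\ov{w^2}\le(|w|+\omega)^2$ and $w\ov w\ge w^2-|w|\omega$, the quartic
terms satisfy
\[
\frac1L\int\Psi w^2\Bigl(\frac12\ov{w^2}-\frac23w\ov w\Bigr)
\le\frac1L\int\Psi w^2\Bigl(-\frac{w^2}8+C\omega^2\Bigr)
=-\frac Q{8L}+o(1)D .
\]
For the cubic terms we have
\[
\frac{|\ov{vw}-v\ov w|}L\le\frac{CA\ell}L\,g\le Cg,\qquad
\frac23|bw^3|\le\frac{w^4}{48L}+CLb^2w^2 .
\]
It remains to estimate the terms containing $\eps$ or $\lambda$. We use
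$(\ov w_x)^2\le\ov{w_x^2}$, and in the second line we integrate by parts,
using $w(0)=0$:
\begin{gather*}
\frac1L\Bigl|\int\Psi w^2\ov w_x\Bigr|\le\frac CL\sqrt{QD},
\qquad\int|\Psi_x|w_x^2=o(1)D,\\
\frac1L\Bigl|\int\Psi w^2\ov w_{xx}\Bigr|
=\frac1L\Bigl|\int(\Psi_xw+2\Psi w_x)w\ov w_x\Bigr|
\le\frac{\sqrt G}L(\sqrt B+2\sqrt D),\\
\Bigl|\int(\lambda\Psi_{xx}-\eps\Psi_x)ww_x\Bigr|
\le\frac\eps4D+C\Bigl(B+\frac G{L^2}+\int\Psi b_x^2w^2\Bigr).
\end{gather*}
Their total contribution is at most
\[
\frac\eps4D+o(1)\Bigl(D+\frac QL\Bigr)+C\int\Psi(b^2+b_x^2)w^2 .
\]
As $\frac18-\frac1{48}>\frac1{12}$, this proves \eqref{key}.
\end{proof}

\subsection{Location of the shock}

Put $h=-\int_x^\infty u$. By \eqref{P2}, $\|v-u^\circ\|_{L^1}\le CK$.
Also $|\ov W-W|\le\ell A\le L$. Hence
\begin{equation}\label{hW}
|\ov W-(h-h^\circ)|\le CK .
\end{equation}

\begin{lemma}\label{L3}
$\sup_x|h-h^\circ|=O(t^\beta)$.
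\end{lemma}

\begin{proof}
\emph{Upper bound.} We use an averaged form of the Hopf--Lax
inequality. Let $\varphi(s)=c_0(1-s^2)_+^4$ have integral one. For
$t_1\le t\le t_2$ put
\[
\sigma=\sqrt{1+\min(t-t_1,t_2-t)},\qquad
\psi=\frac1\sigma\varphi\Bigl(\frac{x-y(t)}\sigma\Bigr),
\]
where $y$ is a $C^1$ curve with $y>\sigma$. The function
$\phi=\dot\sigma\frac{x-y}\sigma\psi-\eps\psi_x+\lambda\psi_{xx}$
satisfies $\int\phi=0$ and $\int\phi^2/\psi\le C\sigma^{-2}$. From
$h_t+u^2+nh/t=\eps u_x+\lambda u_{xx}$ we get
\[
\Bigl(\frac d{dt}+\frac nt\Bigr)\int\psi h
=\int\bigl[u(\dot y\psi+\phi)-\psi u^2\bigr]
\le\int\frac{(\dot y\psi+\phi)^2}{4\psi}
\le\frac{\dot y^2}4+\frac C{\sigma^2}.
\]
Therefore, for large $t_2$,
\begin{equation}\label{HL}
\Bigl[t^n\int\psi h\Bigr]_{t_1}^{t_2}
\le\frac14\int_{t_1}^{t_2}t^n\dot y^2dt+Ct_2^n\log t_2 .
\end{equation}
At both end times $\sigma=1$. By \eqref{Hg}, $h$ varies by
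$O(t^{\gamma/2})$ on intervals of bounded length, so up to this error
the averages in \eqref{HL} may be replaced by values at nearby points.

Fix a point $(x_2,t_2)$. If $x_2>Vt_2$, take $t_1=t_0$ and
$y\equiv x_2$. As $h(\cdot,t_0)$ is bounded, we get
$h(x_2,t_2)\le Ct_2^{\gamma/2}$, while $h^\circ(x_2,t_2)=0$.

If $x_2\le Vt_2$, follow the characteristic $\dot y_0=2U(y_0/t)$
backwards from this point. Along it $t\dot\xi=2U-\xi\ge V$, so it
reaches $x=0$ at a time $t_1\ge t_2/e$. Moreover $\dot y_0\ge2V$ and
$\frac d{dt}[t^nh^\circ(y_0,t)]=\frac14t^n\dot y_0^2$. Thus
$y=y_0+C$ satisfies $y>\sigma$ for a suitable constant $C$, and
\eqref{HL} yields
\[
(h-h^\circ)(x_2,t_2)\le(t_1/t_2)^n(h-h^\circ)(0,t_1)+Ct_2^{\gamma/2}.
\]
By \eqref{mass} and \eqref{Hg},
\[
(h-h^\circ)(0,t)=\frac{H^2t}{n+1}-m-\int e^{-\kappa x}u\le Ct^{\gamma/2}.
\]
Hence $h-h^\circ\le Ct^{\gamma/2}\le Ct^\beta$ everywhere.

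\emph{Lower bound.} Until $N$ is fixed, $C$ and $c$ do not depend on it.
Put
\[
\rho=(K^2+z^2)^{-1/2},\qquad f=\frac{K^2\rho^2}{N^3},\qquad
a=e^{-N^4t/T}\Bigl(\frac{K^2+z^2}{T^2+z^2}\Bigr)^{N^2/2}.
\]
We claim that $E+\int f\Psi$ is nonincreasing on $[T,2T]$ if first $N$,
and then $T$, is taken large.

We have $|b|\le N^2\rho\le1/L$, $Lb^2\le N\rho$, $b_x^2\le C\rho$ and
$g\le C(\rho+1/T)$. By \eqref{r},
\[
\Gamma\le N^2(2v-V)z\rho^2-\frac{V^2\Xi(1-\Xi)}L+C\rho
-\frac{N^4-CN^3}T .
\]
For $|z|\ge K/2$ we have $(2v-V)z\le-V|z|/4$, because $U\ge V$ on
$[0,V]$ and $P=V+o(1)$ for $|z|\le K$. For $|z|\le K/2$ we have
$\Xi(1-\Xi)/L\ge cN^3\rho$. So for large $N$, everywhere,
\begin{equation}\label{Gam}
\Gamma\le-cN^2\rho-\frac{N^4}{2T}.
\end{equation}
By \eqref{R}, $|R|\le CK\rho^2$, and
\begin{equation}\label{young}
K\rho^2|w|=N^{3/2}\rho\sqrt f\,|w|\le N^{3/2}\rho\,(w^2+f).
\end{equation}
This controls the right side of \eqref{key}.

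Next let $\tilde v=v\min(1,2x/(VT))$, so that
$\int(2\tilde vf\Psi)_x=0$. Adding this integral and using \eqref{Psi},
we find
\begin{multline*}
\frac d{dt}\int f\Psi=\int f\Psi\Bigl[\Gamma+2(\tilde v-v)b
+2\tilde v_x+(2\tilde v-V)\frac{f_x}f\Bigr]\\
+\int\frac{f\Psi}L\bigl[2\ov{vw}-2\tilde v\ov w+\ov{w^2}\bigr]
-\int\frac{f\Psi}L\bigl[\eps\ov w_x+\lambda\ov w_{xx}\bigr].
\end{multline*}
Where $\tilde v\ne v$ we have $\rho\le C/T$. So the first bracket is at
most $\Gamma+C\rho+CN^2/T$. Further, $f/L\le CK\rho^2\le C\rho$. By
Fubini's theorem and \eqref{young}, the second integral is at most
$CN^{3/2}\int\rho\Psi(w^2+f)$. Since
$\ov w_{xx}=(w_x(x+\ell)-w_x(x))/\ell$, the absolute value of the third
is at most
\[
\frac\eps2D+\frac C{\ell^2}\int K^2\rho^4\Psi
=\frac\eps2D+C\int K\rho^2f\Psi\le\frac\eps2D+C\int\rho f\Psi .
\]
Adding \eqref{key}, we obtain
\[
\frac d{dt}\Bigl(E+\int f\Psi\Bigr)\le
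\int\Psi\Bigl(\frac{w^2}2+f\Bigr)
\Bigl[\Gamma+CN^{3/2}\rho+\frac{CN^2}T\Bigr].
\]
By \eqref{Gam} the bracket is negative for large $N$. This proves the
claim, and we now fix $N$.

Let $d(t)=\sup_x(h^\circ-h)_+$, a locally bounded function. By
\eqref{crude}, \eqref{hW} and $a\le1$, the value of $E+\int f\Psi$ at
$t=T$ is at most $CTe^{d(T)/L(T)}$. The logarithmic derivative of
$f\Psi$ in $x$ is bounded, so $\sup_xf\Psi\le C\int f\Psi$. Hence
\begin{equation}\label{point}
fa\,e^{-\ov W/L}\big|_{t=2T}\le CTe^{d(T)/L(T)} .
\end{equation}
By Lemma~\ref{L1} there is $j\ge2$ such that
$|h(x,2T)|\le x^{-1/2}\|xu(2T)\|\le1$ for $x\ge T^j$. For $x\le T^j$ we
have $fa\ge T^{-C}$. Take logarithms in \eqref{point}, and use
\eqref{hW} and $L(2T)\le L(T)$. This gives
\[
d(2T)\le d(T)+CT^\beta\log T
\]
for all large $T$. Thus $d(t)=O(t^\beta\log t)$. Since $\beta$ ranges
over an open interval, the logarithm may be dropped.
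\end{proof}

\subsection{Decay outside the front}

Write $\langle z\rangle=\sqrt{1+z^2}$.

\begin{lemma}\label{L4}
Let $\beta<\alpha<\gamma$. Then $(A_\alpha)$ holds, and for all large $p$
\[
J(t):=\int_{|z|\ge t^\alpha}\Bigl(1+\frac{\langle z\rangle}t\Bigr)^p
(u-P\one_{z<0})^2dx=O(t^{-3}).
\]
\end{lemma}

\begin{proof}
Now take $N=1$. By Lemma~\ref{L3} and \eqref{hW}, $|\ov W|\le CL$.
Therefore $ca\le\Psi\le Ca$, with constants independent of $a$.

\emph{The far region.} Only constants written $C_p$ will depend on $p$.
Let $\chi_1$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$
and to $0$ on $[2^\alpha,\infty)$. Put
\[
a=a_0a_1,\qquad a_0=T^{-5\chi_1(|z|/T^\alpha)},\qquad
a_1=(1+\langle z\rangle/t)^p,
\]
and split $b=b_0+b_1$ accordingly. Then $b_0z\ge0$,
$|b_0|\le CT^{-\alpha}\log T=o(1/L)$ and $|b_1|+|b_{1x}|\le Cp/T$.
Since $\chi_1'$ has one sign and a bounded second derivative,
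$(\chi_1'')^2\le C|\chi_1'|$. It follows that
\[
Lb^2+b_x^2=o(1)(|b_0|+1/T).
\]

For $|z|>2K$ we have $(2v-V)\sign z\le-V/2$. Hence
$(\partial_t+2v\partial_x)\log a_0\le-\frac V2|b_0|$ and
\[
(\partial_t+2v\partial_x)\log a_1
=p\,\frac{(2v-V)z/\langle z\rangle-\langle z\rangle/t}
{t+\langle z\rangle}\le-\frac{cp}T .
\]
There also $g+|\ov r|/L\le C/T$. So for large $p$ the bracket in
\eqref{key} is at most $-cp/T$ in this region.

For $|z|\le2K$ the bracket and $|R|$ are at most $C/L$, and
$\Psi\le C_pT^{-5}$. The function $C(w^2+|w|)-w^4/12$ is bounded above.
So the term $Q/(12L)$ lets us replace the integrand by
$-cp\Psi w^2/T$ in this region too, at the cost of $C_pT^{-5}$.

Two parts of \eqref{R} remain. For the first we use
$CT^{-3}|w|\le w^2/T+CT^{-5}$ on the set $z\le K$, which has length
$O(T)$ and on which $\Psi\le C_p$. The second is smaller than the first
unless $x\le VT/2$. There $\Psi\ge c$, so $|w(x)|\le C\sqrt{xD}$, and
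this part contributes at most
$C_pT^{-2}\sqrt D\le\frac\eps2D+C_pT^{-4}$. Altogether,
\[
E'\le-\frac{cp}TE+C_pT^{-4}.
\]
By \eqref{crude} and the choice of $a_0$, we have
$E(T)\le CJ(T)+C_pT^{-4}$ and $J(2T)\le CE(2T)$. Thus
\[
J(2T)\le Ce^{-cp}J(T)+C_pT^{-3}.
\]
If $Ce^{-cp}\le\frac1{16}$, then $(2T)^3J(2T)\le\frac12T^3J(T)+C_p$.
Since $J$ is locally bounded by Lemma~\ref{L1}, $t^3J(t)$ is bounded.

\emph{The near region.} Take $a=\sech(z/T^\alpha)$. Now the bracket in
\eqref{key} and $|R|$ are at most $C/L$ everywhere, so
\[
E'+\frac EL\le\frac1L\int\Psi\Bigl(Cw^2+C|w|-\frac{w^4}{12}\Bigr)
\le\frac{CT^\alpha}L .
\]
Hence $E(2T)\le CT^\alpha+CTe^{-T^{1-\beta}}$, and therefore
$\int_{|z|\le t^\alpha}u^2=O(t^\alpha)$. Together with the bound on $J$
and \eqref{P2}, this gives $(A_\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Lemma~\ref{L4} passes from $(A_\gamma)$ to $(A_\alpha)$ for any
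$\alpha\in(2\gamma/3,\gamma)$. Starting from $\gamma=1$ we reach
$\alpha=\eta$ in finitely many steps. This proves \eqref{Ta} and
\eqref{Tb}. By the Cauchy--Schwarz inequality, the bound on $J$ also
gives
\begin{equation}\label{L1far}
\int_{|z|\ge t^\eta}|u-P\one_{z<0}|\,dx=O(t^{-1}).
\end{equation}

Since $|P-H|\le C(1+x)/t$, it follows from \eqref{Tb} and \eqref{crude}
that $\int e^{-\kappa x}(u-H)^2=O(t^{-2})$. For $n<1$ define $\mu$ by
\begin{equation}\label{mu}
V\mu=t_0^n\Bigl(m(t_0)-\frac{H^2t_0}{n+1}\Bigr)
+\kappa\int_{t_0}^\infty t^n\int e^{-\kappa x}(u-H)^2dx\,dt ,
\end{equation}
and for $n\ge1$ put $\mu=0$. Integrating \eqref{mass}, we find
\[
\int(u-u^\circ)=m-\frac{H^2t}{n+1}+\int e^{-\kappa x}u
=\frac H\kappa+V\mu t^{-n}+O\Bigl(\frac{\log t}t\Bigr).
\]
By \eqref{L1far} and the definition of $P$,
\[
\int_{|z|\ge t^\eta}(u-u^\circ)\,dx=\int_0^VU_1\,d\xi+O(t^{\eta-1})
=-Vs_*+\frac H\kappa+O(t^{\eta-1}).
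\]
Subtracting these two relations gives \eqref{Tc}.
\end{proof}

\subsection{Stability of the front}

\begin{proof}[Proof of Theorem~\ref{T2}]
Fix $\eta\in(0,\frac14)$ and a smooth function $\theta(x)$, equal to $0$
near $x=0$ and to $1$ for $x\ge1$. On $[T,2T]$ take
\[
v=P\Xi,\qquad \Xi=1-\theta(x)\Bigl(1-\frac{F(z-Y(t))}V\Bigr),
\]
where the shift solves the ordinary differential equation
\[
\dot Y=-M\int F'(z-Y)\,(u-v),\qquad Y(T)=0 .
\]
Its right side is continuous in $t$ and locally Lipschitz in $Y$. We
argue on the maximal interval on which $|Y|\le T^\eta$.

On this interval the errors due to $\theta$, and to the region
$x>V_1t$, are exponentially small. By \eqref{front} and
\eqref{P1}--\eqref{prod},
\[
\|R+\dot YF'(z-Y)\|\le CT^{\eta-1}(1+|\dot Y|),\qquad
|v_x-F'(z-Y)|\le CT^{\eta-1}.
\]
Also $|\dot Y|\le C\|w\|$. Use \eqref{mom} with $\Psi=1$, and apply
\eqref{S} to $w$, extended by zero to $x<0$ and translated. We get
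\[
\frac12\frac d{dt}\|w\|^2
\le-\delta\|w_x\|^2+CT^{\eta-1}(\|w\|+\|w\|^2).
\]
By \eqref{Tb} and the exponential decay of the tails of $F$,
$\int_{|z|\ge2T^\eta}w^2\le CT^{-3}$. Comparing $w(x)$ with
$w(x+4T^\eta)$ for $|z|\le2T^\eta$, we deduce
\[
\|w\|^2\le CT^{2\eta}\|w_x\|^2+CT^{-3}.
\]
Hence $\frac d{dt}\|w\|^2\le-cT^{-2\eta}\|w\|^2+CT^{4\eta-2}$. By
\eqref{Ta} with exponent $\eta/2$, $\|w(T)\|^2\le CT^{\eta/2}$. Therefore
\begin{equation}\label{gron}
\|w(t)\|^2\le CT^{\eta/2}e^{-c(t-T)T^{-2\eta}}+CT^{6\eta-2}.
\end{equation}
The fronts of $v$ and $u^\circ$ are at distance $|Y|$, so
\[
c|Y|-C\le\|v-u^\circ\|^2\le2\|w\|^2+2\|u-u^\circ\|^2\le CT^{\eta/2}.
\]
Thus for large $T$ the value $|Y|=T^\eta$ is never reached, and the
estimates hold up to $t=2T$.

At $t=2T$, \eqref{gron} gives $\|w\|\le CT^{3\eta-1}$. The normalization
of $F$ and \eqref{P2} give
\[
\int_{|z|\le t^\eta}(v-u^\circ)\,dx=VY+O(T^{2\eta-1}).
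\]
Comparing with \eqref{Tc}, we find $Y=s_*+\mu t^{-n}+O(T^{4\eta-1})$.
So the left side of \eqref{Td} is $O(T^{4\eta-1})$ at $t=2T$. Since $T$
is any large number and $\eta$ is arbitrarily small, \eqref{Td} follows.

The statements on $u-\tilde u$ follow by subtracting two copies of
\eqref{Td} and using \eqref{P2}. Finally, the integral in \eqref{mu} is
nonnegative and $m(t_0)$ can be prescribed arbitrarily. So for $n<1$ the
number $\mu$ takes arbitrarily large values.
\end{proof}

\section{Superposition of diverging shocks}\label{super}

The theorems put no restriction on the size or continuity of the data.
They therefore give a precise form to the two rules proposed in
\cite{S}.

\begin{corollary}
Let $n>0$, and let $u_1,u_2$ be solutions with boundary values $H_1,H_2$
and shock velocities $V_1,V_2$. Let $u$ be the solution with boundary
value $H=H_1+H_2$ which equals $u_1+u_2$ at some initial time.
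\begin{enumerate}
\item In every medium, $u$ forms a single shock, in the sense of
\eqref{Ta}--\eqref{Tc}, with velocity $V_1+V_2$. Its limiting phase is
\eqref{sstar} with $H=H_1+H_2$, wherever the two fronts were initially.
\item If $\lambda(V_1+V_2)/\eps^2\le3.9$, then $\|u-\tilde u\|\to0$, at
the rates of Theorem~\ref{T2}, for every solution $\tilde u$ with
boundary value $H_1+H_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{L1} the sum is an admissible initial datum. Since $V/H$
depends only on $n$, we have $V=V_1+V_2$. Now apply Theorems~\ref{T1}
and~\ref{T2}.
\end{proof}

The same proof applies to any finite sum of shocks and discontinuous
steps.

\section{Discussion}\label{disc}

In every medium, Theorem~\ref{T1} determines the velocity of the shock,
its equal-area position, and the solution outside a window of width
$t^\eta$. It includes the flat equation on the half-line with an
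arbitrarily oscillatory front. There the data leave a permanent shift
$\mu$. For $n>0$ geometric spreading damps this shift, which is why the
stability in Theorem~\ref{T2} needs no translation.

The exponent in \eqref{Ta} cannot be made negative. By \eqref{crude},
$\|u_x\|$ is bounded along a sequence of times tending to infinity. At
these times $u$ is uniformly H\"older continuous, and so stays at a
positive $L^2$ distance from the discontinuous function $u^\circ$. We do
not know whether $t^\eta$ can be replaced by a constant in every medium.

For $\nu>3.9$ we have not proved that the solution converges to $F$
inside the window. The corresponding problem is open for the flat
equation as well. Any extension of the range of \eqref{S} extends
Theorem~\ref{T2}. For $\frac52\le\nu\le3.9$ that theorem relies on the
computer-assisted result of \cite{BBHY}, whereas Theorem~\ref{T1} is
independent of \eqref{S}. Converging waves, and other choices of the
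second boundary condition, are not treated here.

\end{document}
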